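# A short proof of Fouquet's theorem on the Iwasawa main conjecture over Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouquet proved one inclusion in the Iwasawa main conjecture with coefficients in a big Hecke algebra. He deduced that Kato's main conjecture propagates along congruences of modular forms. We give a short proof that uses neither his large-image hypothesis nor his conditions at primes $\ell\neq p$. The idea is to twist by characters ramified at primes where Frobenius has *no* eigenvalue $1$. This turns the Galois cohomology complex into the generic $r\times(r+1)$ matrix, whose kernel is generated by its vector of maximal minors.

## 1. Introduction

### 1.1. Setting

Let $p$ be an odd prime. For a finite set of primes $S\ni p$, let $G_S$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. Write $\varphi_\ell$ for an arithmetic Frobenius and $I_\ell$ for an inertia group at $\ell$. Fix such a set $\Sigma$, a finite field $k$ of characteristic $p$, and an odd, absolutely irreducible representation $\bar\rho:G_\Sigma\to \mathrm{GL}_2(k)$.

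Let $U$ be a tame level, maximal outside $\Sigma$, at which $\bar\rho$ is modular. Take the inverse limit, as the level at $p$ grows, of the Hecke algebras of tame level $U$ generated by the operators outside $\Sigma$. Let $R$ be its local factor at $\bar\rho$. We take $k$ to be the residue field of $R$, and write $T$ for the deformation of $\bar\rho$ carried by $R$.

Thus $R$ is the quotient of the universal deformation ring by the intersection of the kernels of the points given by eigenforms of tame level $U$. Any fixed weight $\geq2$ gives the same ring ([Hi], recalled in [F, §2.4.1]). In particular $R$ is reduced, and

$$\text{an element of $R$ vanishing at all eigenforms of weight $3$ is zero.}\tag{1}$$

A *motivic point* is a local map $\lambda:R\to\mathcal O$, with $\mathcal O$ the ring of integers of a finite extension of $\mathbb Q_p$, such that $T_\lambda=T\otimes_\lambda\mathcal O$ is a lattice in a Tate twist of the representation of a newform of weight $\ge2$.

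**Twists.** Let $\Gamma$ be the Galois group of the cyclotomic $\mathbb Z_p$-extension $\bigcup\mathbb Q_n$, and identify $A[[\Gamma]]$ with $A[[X]]$. For a finite set $Q$ of primes outside $\Sigma$, put $D_Q=\prod_{q\in Q}D_q$, where $D_q$ is the maximal $p$-quotient of $\mathrm{Gal}(\mathbb Q(\mu_q)/\mathbb Q)$. For a representation $W$ over $A$, put
$$W_{\rm Iw}=W\otimes_AA[[\Gamma]],\qquad W_Q=W\otimes_AA[[\Gamma\times D_Q]],$$
with Galois acting on the second factor by the inverse of the tautological character.

The deformation $T_Q$ is a specialization of the representation carried by the Hecke algebra of tame level $U_Q=U\cap U(\prod_{q\in Q}q)$, where $U(n)$ is the principal congruence subgroup. Indeed, consider the pairs formed by an eigenform of tame level $U$ and a finite-order character of $\Gamma\times D_Q$. They separate the elements of $R[[\Gamma\times D_Q]]$, and at each of them $T_Q$ becomes the representation of a twisted eigenform of tame level $U_Q$. Taking $Q=\emptyset$ shows that $T_{\rm Iw}$, and hence every $T_{\lambda,\rm Iw}$, is a specialization of $T$.

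Fix a basis of the rank-one module $T(-1)^+$. It induces a basis for each twist and specialization $W$. We identify a zeta morphism $W(-1)^+\to H^1$ with its value on that basis.

### 1.2. The two arithmetic inputs

For a motivic point $\lambda$, put $\mathbf H^i_\lambda=\varprojlim_n H^i(\mathcal O_{\mathbb Q_n}[1/p],j_*T_\lambda)$, where $j$ is the inclusion of the generic point.

**(K)** (Kato [Ka, Theorems 12.4–12.6].) *The $\mathcal O[[X]]$-module $\mathbf H^2_\lambda$ is torsion, $\mathbf H^1_\lambda$ is free of rank one, and Kato's class $\zeta_\lambda\in \mathbf H^1_\lambda$ is nonzero. If the weight is at least $3$, the fractional ideal*
$$J_\lambda=\operatorname{char}\big(\mathbf H^1_\lambda/\mathcal O[[X]]\zeta_\lambda\big)\cdot\operatorname{char}(\mathbf H^2_\lambda)^{-1}$$
*is contained in $\mathcal O[[X]][1/p]$.*

Kato's main conjecture at $\lambda$ is the assertion $J_\lambda=\mathcal O[[X]]$. For $\ell\ne p$, define the Euler factor
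$$E_{\ell,\lambda}=\det\big(1-\varphi_\ell\mid T_{\lambda,\rm Iw}(-1)_{I_\ell}[1/p]\big)\in\mathcal O[[X]].$$
It is nonzero modulo the maximal ideal of $\mathcal O$, because $\varphi_\ell$ has infinite order in $\Gamma$.

**(Z)** (Nakamura [Na, Theorem 1.1]; Colmez–Wang [CW].) *For every $\Sigma$ and $U$ as above there is a class $z\in H^1(G_\Sigma,T)$ whose specialization to $T_{\lambda,\rm Iw}$ is $\big(\prod_{\ell\in\Sigma\setminus\{p\}}E_{\ell,\lambda}\big)\zeta_\lambda$ for every motivic point $\lambda$.*

This is the existence of the universal zeta morphism, which is needed to state Fouquet's theorem. We take it in the form quoted in [F, Theorem 2.10]. Nakamura assumes $p\geq5$ and some conditions at $p$. Colmez and Wang allow $p=3$ and assume that $\bar\rho|_{G_{\mathbb Q_p}}$ is not scalar, which follows from Fouquet's hypotheses.

### 1.3. The theorem

Write $\operatorname{Frac}$ for the total ring of fractions. The fundamental line is
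$$\Delta=\operatorname{Det}^{-1}_R R\Gamma(G_\Sigma,T)\otimes_R\operatorname{Det}_R^{-1}T(-1)^+.$$

**Theorem A.** *Let $\bar\rho$ be odd and absolutely irreducible, and suppose that* (Z) *holds for $\bar\rho$. Then $z$ induces an isomorphism $\Delta\otimes\operatorname{Frac}R\cong\operatorname{Frac}R$ under which*
$$\Delta^{-1}\subseteq R.$$
*For every motivic point, $J_\lambda\subseteq\mathcal O[[X]]$. Moreover, the following are equivalent.*

1. *Kato's main conjecture holds at one motivic point.*
2. *Kato's main conjecture holds at every motivic point.*
3. *The universal main conjecture holds: $z$ induces $\Delta\cong R$.*

*When they hold, so does the Tamagawa number conjecture at $p$ for every critical motivic point with nonzero $L$-value.*

This contains the main theorem of [F] (Theorem 4.1, announced as Theorems 1.6 and 1.7). In the last sentence, the critical case is the one in which [F, §2.2] defines the period maps.

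### 1.4. Earlier work and what is new

Emerton–Pollack–Weston [EPW], Kim–Lee–Ponsinet [KLP] and Nakamura [Na] propagated main conjectures along congruences assuming $\mu=0$. Fouquet [F2] and Fouquet–Wan [FW] obtained results without that assumption. The universal statement of [FW] takes determinants over a power series subring of the deformation ring.

Fouquet [F] proved the statement over $R$ itself. He assumes that the image of $\bar\rho$ contains $\mathrm{SL}_2(\mathbb F_p)$, a condition at $p$, and conditions at primes $\ell\ne p$ (his Assumptions 2.9 and 3.4). His proof uses Taylor–Wiles–Kisin patching, the complete intersection property of deformation rings, explicit local deformation rings, an approximate descent, and the integral Euler system bound at non-classical points. Bullach and Burns [BB] have since developed a general theory of Kolyvagin and Stark systems over Gorenstein rings, and note that it applies to deformation rings.

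The proof below uses none of this machinery. Beyond (K) and (Z), it needs only standard Galois cohomology, Chebotarev's theorem and Weierstrass division. Kolyvagin's method enters only through (K), which concerns one form at a time and ignores powers of $p$. Integrality over $R$ comes from a new result, Theorem B in §4, valid over any complete noetherian local ring.

**Credit for ideas.** Gras [Gr] proposed using inert auxiliary primes for cyclotomic units, conditionally on a capitulation conjecture. The class $\delta$ of §2 generates the "basic" elements of Burns–Sano [BS]. The function $\Phi$ of §3 is a local height in the style of Nekovář [Ne, Ch. 11], and varying it by Chebotarev's theorem is in the spirit of governing fields for Rédei symbols.

## 2. Cofactors

Let $A$ be a noetherian local ring and $C=[A^{r+1}\xrightarrow{M}A^r]$ a complex in degrees $1,2$. Number the columns of $M$ from $0$ to $r$, and define $\delta=\delta(M)\in A^{r+1}$ by
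$$\delta_j=(-1)^j\det(M\text{ with column $j$ removed}).$$
Cramer's rule gives
$$M\delta=0,\qquad \delta_ix_j=\delta_jx_i\quad\text{for all }x\in\ker M.\tag{2}$$

The complex $C$ is a sum of copies of $[A\xrightarrow{1}A]$ and a *minimal* complex, meaning one whose matrix has entries in the maximal ideal. A quasi-isomorphism of minimal complexes is an isomorphism. So, up to a unit, $\delta\in H^1(C)$ is invariant under quasi-isomorphism. It commutes with base change, and it has two further properties.

**(a)** If $A$ is reduced and $\delta$ has zero annihilator, then $M$ is surjective over $\operatorname{Frac}A$, with kernel generated by $\delta$. The resulting isomorphism $\operatorname{Det}^{-1}C\otimes\operatorname{Frac}A\cong H^1(C)\otimes\operatorname{Frac}A$ identifies $\operatorname{Det}^{-1}C$ with $A\delta$. This is linear algebra over each factor field of $\operatorname{Frac}A$.

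**(b)** If $A=\mathcal O[[X]]$ and $H^2(C)$ is torsion, then $\delta\neq0$ and $\operatorname{char}(H^1(C)/A\delta)=\operatorname{char}H^2(C)$. To see this, put $M$ in Smith normal form at each prime of height one.

For any deformation $W$ of $\bar\rho$, the complex $R\Gamma(G_S,W)$ is perfect and commutes with derived base change [FK, §1.6], [Ne, §4.2]. The cohomology of $\bar\rho$ lies in degrees $1,2$, and $\dim H^1-\dim H^2=1$ by Tate's Euler characteristic formula. Hence $R\Gamma(G_S,W)$ has the above form. We call its $\delta$ the *cofactor class* of $W$.

**Lemma 1.** *Let $(A,\mathfrak p)$ be a noetherian local ring, $r\ge1$ and $N\ge2$. Put $B=A[Y]/(\mathfrak p,Y)^N$, where $Y$ is a family of $r(r+1)$ variables, and let $\mathfrak n$ be its maximal ideal. Let $M$ be an $r\times(r+1)$ matrix with entries in $\mathfrak n$ whose images form a basis of $\mathfrak n/(\mathfrak n^2+\mathfrak pB)$. Then*
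$$\ker M\subseteq B\,\delta(M)+\mathfrak n^{N-1}B^{r+1}.$$

*Proof.* Index the variables as $Y_{ij}$, with $1\le i\le r$ and $0\le j\le r$. The $A$-algebra endomorphism $Y_{ij}\mapsto M_{ij}$ of $B$ is surjective by the hypothesis and Nakayama's lemma. It is bijective because $B$ has finite length. So we may assume that $M=(Y_{ij})$.

Over the polynomial ring $A'[Y]$, for any ring $A'$, the kernel of $(Y_{ij})$ is generated by $\delta$. This is the classical Hilbert–Burch fact, and here is a proof. In the lexicographic order, $\delta_0$ and $\delta_r$ have the coprime leading terms $\prod_i Y_{ii}$ and $\pm\prod_i Y_{i,i-1}$. Given $x$ in the kernel, subtract a multiple of $\delta$ so that no monomial of $x_0$ is divisible by $\prod_i Y_{ii}$. Comparing leading terms in $\delta_0x_r=\delta_rx_0$ forces $x_0=0$. Then (2) gives $x=0$.

Now let $x\in B^{r+1}$ satisfy $Mx=0$. Lift it to $\sum_{d<N}x^{(d)}$, with $x^{(d)}\in A[Y]^{r+1}$ homogeneous of degree $d$. Then $Mx^{(d)}\equiv0\bmod\mathfrak p^{N-d-1}$. Apply the preceding paragraph with $A'=A/\mathfrak p^{N-d-1}$. It shows that $x^{(d)}$ is a multiple of $\delta$ plus a homogeneous vector of degree $d$ with coefficients in $\mathfrak p^{N-d-1}$. Such a vector lies in $\mathfrak n^{N-1}B^{r+1}$. ∎

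## 3. Inert primes

Call a prime $q\notin\Sigma$ *inert* if $q\equiv1\bmod p$ and $1$ is not an eigenvalue of $\bar\rho(\varphi_q)$. Let $Q$ be a finite set of inert primes and $W$ a deformation of $\bar\rho$ unramified outside $\Sigma$. Then inflation
$$R\Gamma(G_\Sigma,W)\to R\Gamma(G_{\Sigma\cup Q},W)$$
is a quasi-isomorphism, since its cone is a shift of the acyclic complex $\bigoplus_{q\in Q}[W(-1)\xrightarrow{\varphi_q-1}W(-1)]$. We use it as an identification.

Put $K=k((X))$ and $V=\bar\rho_{\rm Iw}[1/X]$. Thus $g$ acts on $V=K^2$ by $\kappa(g)\bar\rho(g)$, where $\kappa$ is a character of $G_\Sigma$ onto $\Gamma=(1+X)^{\mathbb Z_p}$. Write $H^i(V)=H^i(G_\Sigma,V)$. For an inert prime $q$, choose a nonzero homomorphism $\chi_q:D_q\to\mathbb F_p$ and define
$$\beta_q:H^1(V)\to H^2(V),\qquad c\mapsto\chi_q\cup c .$$

**Proposition 2.** *For every $N\geq1$, the maps $\beta_q$, for inert primes $q\equiv1\bmod p^N$, span $\operatorname{Hom}_K(H^1(V),H^2(V))$.*

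*Proof.* **Step 1: duality.** Let $V'=\operatorname{Hom}_K(V,K(1))$, with evaluation pairing $(\ ,\ )$. Every decomposition group at a finite prime $v$ has infinite image in $\Gamma$, so it contains an element acting on $V'$ by a scalar $\ne1$. Hence $H^0(\mathbb Q_v,V')=0$, and $H^2(\mathbb Q_v,V)=0$ by local duality.

Poitou–Tate duality therefore pairs $H^2(V)$ perfectly with
$$H^1_0(V')=\ker\Big(H^1(G_\Sigma,V')\to\prod_{v\in\Sigma}H^1(\mathbb Q_v,V')\Big).$$
We use the standard formula for this pairing in continuous cochains. See [Mi, I.4] for finite coefficients and [Ne, §5.4] for coefficients in $k[[X]]$; we then invert $X$. Let $x_i,d_i$ be cocycles representing classes in the two groups. Write $d_i=\partial b_{i,v}$ on $G_{\mathbb Q_v}$, and $\sum_i x_i\cup d_i=\partial\theta$. Then
$$\sum_i\langle x_i,d_i\rangle=\sum_{v\in\Sigma}\operatorname{inv}_v\Big(\sum_ix_i\cup b_{i,v}-\theta\Big).\tag{3}$$

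We may also compute with $\Sigma\cup\{q\}$ in place of $\Sigma$, for $q$ inert. Indeed, $d_i=\partial b_{i,q}$ at $q$, with $b_{i,q}=(\varphi_q-1)^{-1}d_i(\varphi_q)$. For cochains inflated from $G_\Sigma$, the term at $q$ comes from $H^2(\widehat{\mathbb Z},K(1))=0$.

A linear form on $\operatorname{Hom}_K(H^1(V),H^2(V))$ is thus a tensor $\xi=\sum_ic_i\otimes d_i\in H^1(V)\otimes_KH^1_0(V')$. We regard the $c_i$ and $d_i$ as cocycles on $G_\Sigma$. Suppose that
$$\sum_i\langle\chi_q\cup c_i,d_i\rangle=0\quad\text{for all inert }q\equiv1\bmod p^N.\tag{4}$$
We must show that $\xi=0$.

**Step 2: the pairing as a function of Frobenius.** The class of $\sum_i c_i\cup d_i$ in $H^2(G_\Sigma,K(1))=K\otimes_{\mathbb F_p} H^2(G_\Sigma,\mu_p)$ is locally trivial. It is therefore zero, by $\operatorname{Pic}\mathbb Z[1/\Sigma]=0$ and the Hasse principle for the Brauer group. Choose $\epsilon:G_\Sigma\to K(1)$ with $\partial\epsilon=\sum_i c_i\cup d_i$, that is,
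$$\epsilon(gh)=\epsilon(g)+g\epsilon(h)-\sum_i\big(c_i(g),\,g\,d_i(h)\big).\tag{5}$$
Taking $\theta=-\chi_q\cup\epsilon$ in (3) gives
$$\sum_i\langle\chi_q\cup c_i,d_i\rangle=\sum_{v\in\Sigma\cup\{q\}}\operatorname{inv}_v(\chi_q\cup\eta_v),\qquad \eta_v=\epsilon+\sum_ic_i\cup b_{i,v}.\tag{6}$$
Each $\eta_v$ is a $1$-cocycle on $G_{\mathbb Q_v}$.

Let $F=\mathbb Q(\mu_{p^N},\sqrt[p]{\ell}:\ell\in\Sigma)$, and let $G'\subseteq G_\Sigma$ be the open normal subgroup fixing $F$. Put
$$\Omega=\{g\in G':\ \bar\rho(g)-1\text{ is invertible}\}.$$
This open set is nonempty. The commutator subgroup of the image of $\bar\rho$ is nontrivial and normal, so by irreducibility it is not a $p$-group. It thus contains an element $\neq1$ of order prime to $p$. This element has determinant $1$, hence no eigenvalue $1$. Lift it to the commutator subgroup of $G_\Sigma$, and raise the lift to the power $[F:\mathbb Q(\mu_p)]$, which is a power of $p$. The result lies in $\Omega$.

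Define a continuous function on $\Omega$ by
$$\Phi(g)=\epsilon(g)+\sum_i\big(c_i(g),\,g(g-1)^{-1}d_i(g)\big).$$
Suppose that a Frobenius element $\varphi_q$ lies in $\Omega$. Then $q$ is inert and $q\equiv1\bmod p^N$. Every $\ell\in\Sigma$ is a $p$-th power modulo $q$, so $\chi_q$ vanishes on $G_{\mathbb Q_\ell}$. Only the term $v=q$ of (6) remains.

The cocycle $\eta_q$ is an unramified homomorphism, and $\eta_q(\varphi_q)=\Phi(\varphi_q)$. By local class field theory, the ramified character $\chi_q$ pairs nontrivially with every nonzero unramified class. So (4) gives $\Phi(\varphi_q)=0$. By Chebotarev's theorem, $\Phi=0$ on all of $\Omega$.

**Step 3: commutators.** Let $H=G'\cap\ker\bar\rho\cap\ker\kappa$. It acts trivially on $V$, $V'$ and $K(1)$. So the $c_i$ and $d_i$ restrict to homomorphisms on $H$, equivariant for conjugation by $G_\Sigma$. For $h,h'\in H$ put
$$P(h,h')=\sum_i\big(c_i(h),d_i(h')\big).$$
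Fix $g\in\Omega$. The elements $ghh'$ and $gh'h$ lie in $\Omega$, act in the same way on $V'$, and have the same images under each $c_i$ and $d_i$. Hence, by (5),
$$0=\Phi(ghh')-\Phi(gh'h)=\epsilon(hh')-\epsilon(h'h)=P(h',h)-P(h,h').$$

Choose $\gamma\in G'\cap\ker\bar\rho$ with $t=\kappa(\gamma)\ne1$. It acts by $t$ on $V$ and by $t^{-1}$ on $V'$. Replacing $h$ by $\gamma h\gamma^{-1}$ gives $t^{-1}P(h',h)=tP(h,h')$. Since $t^2\ne1$, we get $P=0$.

Now replace $h$ by its conjugates under $G_\Sigma$. The image of $G_\Sigma$ spans $\operatorname{End}_K V$ by absolute irreducibility. So $\sum_ic_i(h)\otimes d_i(h')=0$ in $V\otimes_KV'$ for all $h,h'\in H$. In other words, $\xi$ restricts to zero in $\operatorname{Hom}(H,V)\otimes_K\operatorname{Hom}(H,V')$.

Finally, $\gamma$ is central in $G_\Sigma/H$ and acts on $V$ and $V'$ by scalars $\neq1$. So $H^1(G_\Sigma/H,V)=H^1(G_\Sigma/H,V')=0$, and both restriction maps to $H$ are injective. Hence $\xi=0$. ∎

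## 4. Norms are multiples of the cofactor class

**Theorem B.** *Let $(R,\mathfrak m)$ be any complete noetherian local ring with residue field $k$, and let $T$ be any deformation of $\bar\rho$ to $R$, unramified outside $\Sigma$. Put $\Lambda=R[[X]]$, and let $\boldsymbol\delta$ be the cofactor class of $T_{\rm Iw}$. Suppose that $\mathbf z\in H^1(G_\Sigma,T_{\rm Iw})$ lies in the image of the augmentation map*
$$H^1(G_{\Sigma\cup Q},T_Q)\to H^1(G_{\Sigma\cup Q},T_{\rm Iw})=H^1(G_\Sigma,T_{\rm Iw})$$
*for every finite set $Q$ of inert primes. Then $y\mathbf z\in\Lambda\boldsymbol\delta$ for some $y\in\Lambda\setminus\mathfrak m\Lambda$.*

*Proof.* Let $(A,\mathfrak p)$ be the localization of $\Lambda$ at the prime $\mathfrak m\Lambda$. Its residue field is $K$. Fix a minimal complex $[A^{r+1}\xrightarrow{M_0}A^r]$ representing $R\Gamma(G_\Sigma,T_{\rm Iw})\otimes_\Lambda A$, so that $r=\dim_KH^2(V)$. We must show that $\mathbf z\in A\boldsymbol\delta$ in $A^{r+1}$. This is clear if $r=0$, so assume $r\geq1$.

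Let $N\ge2$. By Proposition 2 there is a set $Q$ of $r(r+1)$ inert primes $q\equiv1\bmod p^N$ such that the $\beta_q$ form a basis of $\operatorname{Hom}_K(H^1(V),H^2(V))$. Let $1+Y_q$ be a generator of $D_q$. The ring $A[D_Q]$ is local, with maximal ideal $\mathfrak n=(\mathfrak p,Y)$. Since $(1+Y_q)^{p^N}-1\in(p,Y_q)^N$, we have
$$A[D_Q]/\mathfrak n^N=A[Y]/(\mathfrak p,Y)^N .$$

Represent $R\Gamma(G_{\Sigma\cup Q},T_Q)\otimes_\Lambda A$ by a minimal complex over $A[D_Q]$, with matrix $M$. Its augmentation is minimal and quasi-isomorphic to the complex of $M_0$. After a change of bases, we may therefore assume that $M$ has augmentation $M_0$. Write
$$M\equiv\sum_{q\in Q}Y_qM_q\pmod{\mathfrak p,\ \mathfrak n^2},\qquad M_q\in\operatorname{Hom}_K(H^1(V),H^2(V)).$$

Base change to $K[Y_q]/(Y_q^2)$ shows that $M_q$ is the connecting map of
$$0\to V\xrightarrow{Y_q}V\otimes_K K[Y_q]/(Y_q^2)\to V\to0 .$$
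After rescaling $\chi_q$, Galois acts on $K[Y_q]/(Y_q^2)$ by $1+\chi_qY_q$. The connecting map is therefore the cup product with $\chi_q$, so $M_q=\beta_q$.

Since the $\beta_q$ form a basis, $M$ satisfies the hypothesis of Lemma 1. By assumption, $\mathbf z$ is the augmentation of a vector in $\ker M$. Hence
$$\mathbf z\in A\boldsymbol\delta+\mathfrak p^{N-1}A^{r+1}.$$
This holds for every $N$. Krull's intersection theorem, applied to $A^{r+1}/A\boldsymbol\delta$, gives $\mathbf z\in A\boldsymbol\delta$. ∎

## 5. Proof of Theorem A

Let $R$ again be the Hecke algebra and $\Lambda=R[[X]]$. Let $\mathbf z\in H^1(G_\Sigma,T_{\rm Iw})$ be the specialization of $z$, and $\boldsymbol\delta$ the cofactor class of $T_{\rm Iw}$. A subscript $\lambda$ denotes specialization along the induced map $\Lambda\to\mathcal O[[X]]$.

**Step 1: $\mathbf z$ is a norm.** Let $Q$ be a finite set of inert primes. Apply (Z) at tame level $U_Q$, and specialize to $T_Q$ as in §1.1. This gives a class $\mathbf z_Q\in H^1(G_{\Sigma\cup Q},T_Q)$. Its augmentation equals
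$$\prod_{q\in Q}\det\big(1-\varphi_q\mid T_{\rm Iw}(-1)\big)\cdot\mathbf z .$$
Indeed, the two classes agree at every motivic point by (Z). They lie in $H^1(G_\Sigma,T_{\rm Iw})$, which is the kernel of a matrix over $\Lambda$, so they are equal by (1). (This is the Euler system relation of [Na, Theorem 1.1(ii)].)

The displayed determinants are units because the primes $q$ are inert. So Theorem B applies, and
$$y\mathbf z=x\boldsymbol\delta\qquad\text{for some }x\in\Lambda,\ y\in\Lambda\setminus\mathfrak m\Lambda.\tag{7}$$

**Step 2: motivic points.** Put $W=T_{\lambda,\rm Iw}$. For $\ell\neq p$, the map $\varphi_\ell-1$ is injective on $H^1(I_\ell,W)=W(-1)_{I_\ell}$, because $\varphi_\ell$ has infinite order in $\Gamma$. The localization sequence therefore gives $\mathbf H^1_\lambda=H^1(G_\Sigma,W)$ and an exact sequence
$$0\to\mathbf H^2_\lambda\to H^2(G_\Sigma,W)\to\bigoplus_{\ell\in\Sigma\setminus\{p\}}W(-1)_{I_\ell}/(\varphi_\ell-1)\to0.\tag{8}$$
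The summand at $\ell$ has characteristic ideal $(E_{\ell,\lambda})$. These are exactly the Euler factors in (Z). So (K) and §2(b) give $\boldsymbol\delta_\lambda\ne0$ and
$$\mathbf z_\lambda=v_\lambda\boldsymbol\delta_\lambda,\qquad\text{where $v_\lambda\in\operatorname{Frac}\mathcal O[[X]]$ generates $J_\lambda$.}\tag{9}$$

**Step 3: removing the denominator.** Let $s$ be the order of vanishing of $y$ modulo $\mathfrak m$. By the Weierstrass division theorem, $y$ is not a zero divisor, and $x=uy+w$ with $u\in\Lambda$ and $w\in R[X]$ of degree $<s$. By (7) and (9),
$$w_\lambda=y_\lambda(v_\lambda-u_\lambda).$$
If $\lambda$ has weight $3$, then $v_\lambda\in\mathcal O[[X]][1/p]$ by (K). So $p^aw_\lambda\in y_\lambda\mathcal O[[X]]$ for some $a$. Uniqueness of Weierstrass division by $y_\lambda$ forces $w_\lambda=0$. By (1), $w=0$. Cancelling $y$ in (7) gives
$$\mathbf z=u\boldsymbol\delta\qquad\text{with }u\in R[[X]].\tag{10}$$
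In particular $J_\lambda=u_\lambda\mathcal O[[X]]\subseteq\mathcal O[[X]]$ at every motivic point, of any weight.

**Step 4: the inclusion and the equivalences.** Setting $X=0$ in (10) gives $z=u(0)\delta$, where $\delta$ is the cofactor class of $T$.

The class $z$ has zero annihilator. Indeed, if $az=0$, specialize to $T_{\lambda,\rm Iw}$, where $z$ becomes a nonzero element of a free module. The image of $a$ in $\mathcal O[[X]]$ is then zero, and so is its constant term $\lambda(a)$. Hence $a=0$ by (1).

It follows that $u(0)$ is not a zero divisor and that $\delta$ has zero annihilator. By §2(a), $z$ induces an isomorphism $\Delta\otimes\operatorname{Frac}R\cong\operatorname{Frac}R$ carrying $\Delta$ onto $u(0)^{-1}R$. Thus
$$\Delta^{-1}=u(0)R\subseteq R .$$

Assertion 3 says that $u(0)$ is a unit. Kato's main conjecture at $\lambda$ says that $u_\lambda$ is a unit. The maps $\Lambda\to R$ and $\Lambda\to\mathcal O[[X]]$ are local, so each of these conditions is equivalent to $u\in\Lambda^\times$. This proves the equivalence of 1, 2 and 3.

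**Step 5: Tamagawa numbers.** This is the usual descent [Ka, §14.14]. Let $S\ni p$ be a finite set of primes. Replace $\mathbb Z[1/p]$ by $\mathbb Z[1/S]$ in the definition of $\mathbf H^i_\lambda$, and multiply $\zeta_\lambda$ by the Euler factors at $S\setminus\{p\}$. As in (8), this does not change $J_\lambda$.

Suppose that $J_\lambda=\mathcal O[[X]]$, and that $\lambda$ is critical with nonzero $S$-partial $L$-value. By Kato's reciprocity law [Ka, Theorem 12.5(1)], the image $\zeta_0$ of $\zeta_\lambda$ in $H^1(\mathbb Z[1/S],j_*T_\lambda)$ is not torsion. So a generator $f$ of $\operatorname{char}(\mathbf H^1_\lambda/\mathcal O[[X]]\zeta_\lambda)=\operatorname{char}\mathbf H^2_\lambda$ has $f(0)\ne0$. We have an exact sequence and an isomorphism
$$0\to\mathbf H^1_\lambda/X\to H^1(\mathbb Z[1/S],j_*T_\lambda)\to\mathbf H^2_\lambda[X]\to0,\qquad \mathbf H^2_\lambda/X\cong H^2(\mathbb Z[1/S],j_*T_\lambda).$$
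Therefore
$$[H^1(\mathbb Z[1/S],j_*T_\lambda):\mathcal O\zeta_0]=\#\big(\mathcal O/f(0)\big)\cdot\#\mathbf H^2_\lambda[X]=\#H^2(\mathbb Z[1/S],j_*T_\lambda).$$
This is the Tamagawa number conjecture at $p$, as formulated in [F, Conjecture 2.4]. ∎

## References

[BB] D. Bullach and D. Burns, *On Euler systems and Nekovář–Selmer complexes*, arXiv:2509.13894.

[BS] D. Burns and T. Sano, *On the theory of higher rank Euler, Kolyvagin and Stark systems*, Int. Math. Res. Not. (2021).

[CW] P. Colmez and S. Wang, *Une factorisation de la cohomologie complétée et du système de Beilinson–Kato*, arXiv:2104.09200.

[EPW] M. Emerton, R. Pollack and T. Weston, *Variation of Iwasawa invariants in Hida families*, Invent. Math. 163 (2006), 523–580.

[F] O. Fouquet, *The equivariant Tamagawa number conjectures for modular motives with coefficients in Hecke algebras*, Tunisian J. Math. 7 (2025), 791–829. Numbering follows the arXiv version of January 2025.

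[F2] O. Fouquet, *Congruences and the Iwasawa Main Conjecture for modular forms*, Publ. Math. Besançon (2024), 23–42.

[FK] T. Fukaya and K. Kato, *A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory*, Amer. Math. Soc. Transl. Ser. 2, 219 (2006), 1–85.

[FW] O. Fouquet and X. Wan, *The Iwasawa Main Conjecture for universal families of modular motives*, arXiv:2107.13726.

[Gr] G. Gras, *The Chevalley–Herbrand formula and the real abelian Main Conjecture*, arXiv:2207.13911.

[Hi] H. Hida, *On nearly ordinary Hecke algebras for GL(2) over totally real fields*, Adv. Stud. Pure Math. 17 (1989), 139–169.

[Ka] K. Kato, *$p$-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004), 117–290.

[KLP] C.-H. Kim, J. Lee and G. Ponsinet, *On the Iwasawa invariants of Kato's zeta elements for modular forms*, arXiv:1909.01764.

[Mi] J. S. Milne, *Arithmetic Duality Theorems*, 2nd ed., 2006.

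[Na] K. Nakamura, *Zeta morphisms for rank two universal deformations*, Invent. Math. 234 (2023), 171–290.

[Ne] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).
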